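\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of mixing by random cellular flows]{A short proof of exponential mixing by random cellular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
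We consider a passive scalar stirred by a two-dimensional cellular flow whose center performs a Brownian motion. Navarro-Fern\'andez and Seis showed that, if the center moves fast enough, the scalar is mixed exponentially, uniformly in the diffusivity, and its dissipation is enhanced. We give a short proof of this result. Their hypocoercivity analysis is replaced by one weighted sum of Fourier energies and two explicit correctors. An appendix removes the restriction on the speed of the center.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stirring a fluid stretches and folds whatever the fluid carries. A drop of dye is drawn out into thin filaments, and it soon looks uniform to an observer with finite resolution. Molecular diffusion acts most strongly on these fine scales, so a stirred tracer also loses its contrast much sooner than a tracer at rest. The first effect is called mixing, and the second enhanced dissipation.

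When the tracer does not act back on the fluid, both effects are described by the \emph{passive scalar equation}
\begin{equation}\label{AD}
\partial_t\theta+v\cdot\nabla\theta=\kappa\Delta\theta,\qquad\theta(0)=\theta_0,
\end{equation}
which we pose on $\T^2=(\R/2\pi\Z)^2$. The velocity $v$ is divergence free, and $\kappa\ge0$ is the diffusivity. A classical test case is the cellular flow
\[
v_c(x)=\begin{pmatrix}\sin x_1\cos x_2\\-\cos x_1\sin x_2\end{pmatrix}.
\]
Particles cannot leave its closed streamlines, which makes it a poor mixer. Navarro-Fern\'andez and Seis \cite{NFS} proposed to shake the array of cells at random,
\begin{equation}\label{flow}
v(t,x)=v_c(x-Y_t),\qquad Y_t=\sqrt{2\nu}\,B_t,
\end{equation}
where $B$ is a standard planar Brownian motion. We take $Y_0=0$, since another starting point only translates the problem. The aim of this paper is a short and self-contained proof of the two main theorems of \cite{NFS}. The first one concerns pure transport.

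\begin{theorem}[Case $\kappa=0$]\label{T0}
There is a number $\nu_0>1$ with the following property. Given $\nu\ge\nu_0$ and $q>0$, there are a deterministic rate $\lambda>0$ and a random variable $C\ge1$ with $\EX[C^q]<\infty$ such that, almost surely, the solutions of \eqref{AD}--\eqref{flow} obey
\begin{equation}\label{mix}
\|\theta(t)\|_{\dot H^{-1}}\le Ce^{-\lambda t}\|\theta_0\|_{\dot H^1}
\end{equation}
for all mean-zero $\theta_0\in H^1(\T^2)$ and all $t\ge0$.
\end{theorem}

The left-hand side of \eqref{mix} measures the typical width of the filaments \cite{Thiffeault}. For flows with bounded gradient it cannot decay faster than exponentially, see \cite{IKX,Seis} for more general results.

Most proofs of estimates like \eqref{mix} for random flows follow pairs of particles and establish geometric ergodicity of their joint motion. This route goes back to Dolgopyat, Kaloshin and Koralov \cite{DKK}. It was developed for stochastic fluid models by Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS21,BBPS22}, and for alternating shears in \cite{BCZG,CIS}. The proof in \cite{NFS} is Eulerian. It applies an extension of Villani's hypocoercivity method \cite{Villani} to the equation for the two-point correlation function on $\T^6$. Its Lyapunov functional has eleven terms, whose coefficients must satisfy a system of inequalities. It also requires commutators up to fourth order and Hardy--Poincar\'e inequalities, which compensate for the degeneracy on the diagonal.

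Like \cite{NFS}, we study second moments of the scalar, but we do so in Fourier variables and in a negative Sobolev norm. Our functional is a weighted sum of the energies $\EX|\hat\theta(t,k)|^2$ plus two correctors, which are produced by a fixed rule and need no tuning. Its time derivative telescopes. The one sign condition left to check is a pointwise inequality for an explicit weight.

Several ideas are borrowed. Adding correctors to a Lyapunov function of the averaged dynamics is the method of Blankenship and Papanicolaou \cite{BP} for systems with rapidly decorrelating noise. White-noise limits of passive scalars were studied in \cite{Fannjiang,Pappalettera}. For white-in-time velocities, closed equations for negative Sobolev norms and for the energy spectrum were used to prove mixing by Coti Zelati, Drivas and Gvalani \cite{CZDG} and by Luo, Tang and Zhao \cite{LTZ}. Bedrossian, Flynn and Punshon-Smith \cite{BFPS} showed, for a large class of random flows, that a negative Sobolev norm decays on average, using a symbol that depends on the direction of the frequency; see also \cite{ACF}. Our weight is an explicit symbol of this kind. Summation over Fourier modes, as a way from averaged to almost sure estimates, comes from \cite{DKK,BBPS22}. We use no theorem from any of these papers.

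The same computation covers positive diffusivities.

\begin{theorem}[Case $\kappa\in(0,1)$]\label{Tk}
The rate $\lambda$ and the random variable $C$ in Theorem \ref{T0} can be chosen so that, almost surely, the following holds for all $\kappa\in(0,1)$ at once. The mixing estimate \eqref{mix} is valid, and for all mean-zero $\theta_0\in L^2(\T^2)$,
\begin{align}
\|\theta(t)\|_{L^2}&\le\frac{C}{\sqrt\kappa}\,e^{-\lambda t}\|\theta_0\|_{L^2}&&\text{for }t\ge0,\label{diss1}\\
\|\theta(t)\|_{L^2}&\le e^{-\mu(\kappa)t}\|\theta_0\|_{L^2}&&\text{for }t\ge1/\mu(\kappa).\label{diss2}
\end{align}
The random rate $\mu(\kappa)>0$ satisfies $\EX[e^{p/\mu(\kappa)}]<\infty$ for every $p>0$, and
\begin{equation}\label{limit}
\lim_{\kappa\to0}\log(1/\kappa)\,\mu(\kappa)=2\lambda.
\end{equation}
\end{theorem}

Since the $L^2$ norm does not increase, \eqref{diss2} gives $\|\theta(t)\|_{L^2}\le e^{1-\mu(\kappa)t}\|\theta_0\|_{L^2}$ for all $t\ge0$.

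\begin{remark}\label{R1}
Our wording differs from that of \cite[Theorems 1.1 and 1.2]{NFS} in two places, and both changes are forced.

(i) We fix $q$ before $\lambda$. This is the order used in the proof in \cite{NFS}, see Proposition 4.1 there, but the theorems are worded as if one rate served for all $q$. Appendix \ref{A} shows that this reading is false.

(ii) In \cite{NFS}, estimate \eqref{diss2} is stated for all $t\ge0$, and the limit in \eqref{limit} is only required to be finite. That statement holds with $\mu(\kappa)=\kappa$, by Poincar\'e's inequality. It fails for every larger rate, as the energy identity at $t=0$ shows for $\theta_0=\sin x_1$. A positive limit, which is the intended content \cite[Proposition 2.2]{NFS}, therefore needs a waiting time or a prefactor.
\end{remark}

\begin{remark}
For fixed $q$, the proof gives a rate $\lambda$ of order $\nu^{-1}$, where \cite{NFS} obtains the order $\nu^{-5}$. Appendix \ref{B} shows that both theorems hold in fact for every $\nu>0$.
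\end{remark}

Scalars have mean zero and may be complex valued. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2$ with respect to normalized Lebesgue measure, and $\|\theta\|_{\dot H^s}=\|(-\Delta)^{s/2}\theta\|$. Thus $\|\theta\|_{\dot H^s}$ is nondecreasing in $s$. The letter $A$, which may change from line to line, and the signs $\lesssim$, $\sim$ refer to deterministic constants that are independent of $t$, $\kappa$ and $\theta_0$.

\emph{Plan of the paper:} Section \ref{S2} reduces the theorems to an averaged estimate and two propositions. The estimate is proved in Section \ref{S3}, and the propositions in Section \ref{S4}. The appendices are not needed for Theorems \ref{T0} and \ref{Tk}.

\section{Strategy: Decay of the energy spectrum}\label{S2}

In the coordinates $z_1=x_1+x_2$ and $z_2=x_1-x_2$ we have $v_c\cdot\nabla=\sin z_2\,\partial_{z_1}+\sin z_1\,\partial_{z_2}$. We therefore label the Fourier basis of $L^2(\T^2)$ as
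\[
\chi_k(x)=e^{i(k_1z_1+k_2z_2)},\qquad k\in\Lambda=\Z^2\cup(\Z+\tfrac12)^2,
\]
and write $\hat\theta(t,k)=\la\theta(t),\chi_k\ra$. Note that $|k|^2\ge\frac12$ on $\Lambda\setminus\{0\}$. With $J=\{(\pm1,0),(0,\pm1)\}$,
\begin{equation}\label{hop}
-\Delta\chi_k=2|k|^2\chi_k,\qquad v_c\cdot\nabla\chi_k=\sum_{j\in J}a_j(k)\chi_{k+j},\qquad a_j(k)=\frac{j_1k_2+j_2k_1}2.
\end{equation}
The coefficients $a_j$ are linear in $k$, and they satisfy
\begin{equation}\label{sym}
a_{-j}(k)=-a_j(k),\qquad a_j(k\pm j)=a_j(k).
\end{equation}
The tilted flow $(\sin z_2,\sin z_1)$ on the standard torus, for which the computations in \cite{NFS} are carried out, corresponds to the invariant sublattice $\Z^2\subset\Lambda$. It is thus covered as well.

In the frame that moves with the cells, the Fourier coefficients of the scalar are
\[
\phi_k(t)=\chi_k(Y_t)\,\hat\theta(t,k).
\]
The product $\phi_{k+m}\overline{\phi_k}$ carries the random phase $\chi_m(Y_t)$, which damps its expectation at the rate $2\nu|m|^2$. For large $\nu$, only the energies $\EX|\phi_k|^2$ evolve slowly. Formally, they follow a random walk on $\Lambda$ with generator $\eps G$, where $\eps=1/(2\nu)$ and
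\begin{equation}\label{G}
Gg(k)=\sum_{j\in J}a_j(k)^2\big(g(k+j)-2g(k)+g(k-j)\big).
\end{equation}
We will not need to justify this approximation. It only suggests looking for a positive weight $w$ with $Gw\le-cw$, and correcting the weighted energy until it decays under the true dynamics. The outcome is the following estimate.

\begin{theorem}\label{T1}
There are absolute constants $\nu_0>1$, $c_0>0$ and $A$ such that
\[
\EX\|\theta(t)\|_{\dot H^{-1/4}}^2\le Ae^{-c_0t/\nu}\|\theta_0\|_{\dot H^{-1/4}}^2
\]
for all $\nu\ge\nu_0$, $\kappa\ge0$, $t\ge0$ and all deterministic mean-zero $\theta_0\in L^2(\T^2)$.
\end{theorem}

Let $S^\kappa_{s,t}$ be the solution operator of \eqref{AD} from time $s$ to time $t$, and put $S^\kappa_t=S^\kappa_{0,t}$. It is a contraction in $L^2$. The best constant in the mixing estimate at time $t$ is
\[
N_t(\kappa)=\|S_t^\kappa\|_{\dot H^1\to\dot H^{-1}}\le1.
\]
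We bound this operator norm by the Hilbert--Schmidt norm and apply Theorem \ref{T1} to each $\chi_k$. Since $\sum_{k\ne0}|k|^{-5/2}$ converges, we obtain
\begin{equation}\label{H}
\EX N_t(\kappa)^2\le\sum_{k\ne0}\frac{\EX\|S^\kappa_t\chi_k\|^2_{\dot H^{-1}}}{2|k|^2}\le Ae^{-\gamma t}\qquad\text{for }t\ge0,\ \kappa\in[0,1],
\end{equation}
with $\gamma=c_0/\nu$. Two propositions lead from here to the main theorems. The first makes the decay almost sure, with a single constant for all diffusivities.

\begin{proposition}\label{Pmix}
Assume that $\EX N_t(\kappa)^2\le Ae^{-\gamma t}$ for all $t\ge0$ and $\kappa\in[0,1]$. If $q\ge3$ and $0<\sigma<\gamma/q$, then the random variable
\[
K=\sup_{t\ge0}\sup_{\kappa\in[0,1]}e^{\sigma t}N_t(\kappa)
\]
satisfies $\EX[K^q]<\infty$.
\end{proposition}

The second is a deterministic version of the familiar fact that mixing uniformly in $\kappa$ enhances dissipation, compare \cite{BBPS21,NFS}.

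\begin{proposition}\label{Pdiss}
Fix a path of $Y$ and $\kappa\in(0,1)$. If $N_t(\kappa)\le Ke^{-2\lambda t}$ for all $t\ge0$, with $K\ge1$ and $\lambda>0$, then
\[
\|S^\kappa_t\|_{L^2\to L^2}\le4\sqrt{K/\kappa}\;e^{-\lambda(t-1)}\qquad\text{for all }t\ge0.
\]
\end{proposition}

\section{The corrector estimate}\label{S3}

In this section we prove Theorem \ref{T1}. By density, we may assume that $\theta_0$ is a trigonometric polynomial. Then $\theta$ is adapted and continuously differentiable in time. On bounded time intervals, each of its Sobolev norms has a deterministic bound, because each spatial derivative of $v$ has one. Hence all sums below converge absolutely and can be differentiated term by term.

For $m\in\Z^2$, $j\in J$ and a function $g:\R^2\to\R$ of polynomial growth, we define
\[
[g]_m=\operatorname{Re}\EX\sum_{k\in\Lambda}g(k)\,\phi_{k+m}\overline{\phi_k},\qquad
D_{m,j}g(k)=a_j(k+m)g(k)-a_j(k)g(k+j).
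\]
Our weight is
\begin{equation}\label{w}
w=P^{-1/8},\qquad P=\alpha^2+\alpha\beta+\beta^2,\qquad\alpha=R+k_1^2,\quad\beta=R+k_2^2,
\end{equation}
where $R\ge1$ is fixed once and for all by the next lemma.

\begin{lemma}\label{Lw}
There are $R\ge1$ and $c\in(0,1)$ such that $Gw(k)\le-c\,w(k)$ whenever $|k|^2\ge\frac12$.
\end{lemma}

As $w\sim(1+|k|)^{-1/2}$ and the zero mode vanishes, we have $[w]_0\sim\EX\|\theta\|^2_{\dot H^{-1/4}}$. For $j,l\in J$ we set $w_j=D_{0,j}w$ and $w_{j,l}=D_{j,l}w_j$. The Lyapunov functional is
\begin{equation}\label{Phi}
\Phi=[w]_0+\eps\sum_j[w_j]_j+\eps^2\sum_{j+l\ne0}\frac{[w_{j,l}]_{j+l}}{|j+l|^2},\qquad\eps=\frac1{2\nu}.
\end{equation}

\subsection{The commutators}
The operator $D_{m,j}$ arises when a quadratic form is commuted with the advection term.

\begin{lemma}\label{Lev}
For $g$ and $m$ as above,
\[
\ddt[g]_m=-\frac{|m|^2}\eps[g]_m+\sum_{j\in J}[D_{m,j}g]_{m+j}-2\kappa\big[(|k|^2+|k+m|^2)g\big]_m.
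\]
\end{lemma}

\begin{proof}
By \eqref{hop}, we have $v(t)\cdot\nabla\chi_k=\sum_ja_j(k)\chi_{-j}(Y_t)\chi_{k+j}$. In view of \eqref{sym}, equation \eqref{AD} becomes
\[
\chi_k(Y_t)\,\partial_t\hat\theta(t,k)+2\kappa|k|^2\phi_k=-\sum_ja_j(k)\phi_{k-j}=\sum_ja_j(k)\phi_{k+j}.
\]
We apply It\^o's formula to $\phi_{k+m}\overline{\phi_k}=\chi_m(Y_t)\hat\theta(t,k+m)\overline{\hat\theta(t,k)}$. The last two factors are $C^1$ in time, and the drift of the first one is $-2\nu|m|^2\chi_m(Y_t)$. The stochastic integral has a bounded integrand. Therefore
\begin{equation}\label{two}
\begin{aligned}
\ddt\EX\big[\phi_{k+m}\overline{\phi_k}\big]={}&-\big(2\nu|m|^2+2\kappa|k|^2+2\kappa|k+m|^2\big)\EX\big[\phi_{k+m}\overline{\phi_k}\big]\\
&+\sum_j\EX\big[a_j(k+m)\phi_{k+m+j}\overline{\phi_k}-a_j(k)\phi_{k+m}\overline{\phi_{k-j}}\big].
\end{aligned}
\end{equation}
Multiply by $g(k)$, sum over $k$, and replace $k$ by $k+j$ in the very last term.
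\end{proof}

Although the coefficients $a_j$ are unbounded, commutation causes no loss. Let $\cS$ be the class of smooth functions $g:\R^2\to\R$ with $|\nabla^ng(k)|\le A_n(1+|k|)^{-1/2-n}$ for all $n\ge0$. It contains $w$, see \eqref{hom} below.

\begin{lemma}\label{Lsym}
If $g\in\cS$, then $D_{m,j}g\in\cS$. Moreover, with $A$ depending only on $g$ and $m$,
\[
\big|[g]_m\big|\le A[w]_0,\qquad\Big|\big[(|k|^2+|k+m|^2)g\big]_m\Big|\le A\big[|k|^2w\big]_0.
\]
\end{lemma}

\begin{proof}
Since $a_j$ is linear,
\[
D_{m,j}g(k)=a_j(m)g(k)-a_j(k)\int_0^1j\cdot\nabla g(k+sj)\dd s.
\]
The gradient gains the power of $|k|$ that the factor $a_j(k)$ loses, so $D_{m,j}g\in\cS$. The two bounds follow from $2|\phi_{k+m}\phi_k|\le|\phi_{k+m}|^2+|\phi_k|^2$ and $1+|k+m|\sim1+|k|$. For the second one, we also use that $1+|k|\lesssim|k|$ on $\Lambda\setminus\{0\}$ and that the zero mode vanishes.
\end{proof}

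\subsection{The weight}
The exponent and the quartic in \eqref{w} are chosen to make the following computation work. A radial power would not do, since $(k_2^2\partial_1^2+k_1^2\partial_2^2)|k|^{-s}>0$ on the lines $|k_1|=|k_2|$ for every $s>0$.

\begin{proof}[Proof of Lemma \ref{Lw}]
As a function of $(\sqrt R,k)\in\R^3\setminus\{0\}$, the weight is smooth, positive and homogeneous of degree $-1/2$. Hence, with constants independent of $R$,
\begin{equation}\label{hom}
w\sim(\sqrt R+|k|)^{-1/2},\qquad|\nabla_k^nw|\le A_n(\sqrt R+|k|)^{-1/2-n}.
\end{equation}
By Taylor's formula and the case $n=4$, the second differences in \eqref{G} differ from the corresponding second derivatives by at most $A_*P^{-9/8}$, where $A_*$ does not depend on $R\ge1$. Thus
\begin{equation}\label{taylor}
2Gw\le k_2^2\partial_1^2w+k_1^2\partial_2^2w+A_*|k|^2P^{-9/8}.
\end{equation}
From $\partial_1P=2k_1(2\alpha+\beta)$, $\partial_1^2P=6R+12k_1^2+2k_2^2$ and the symmetric formulas, we get
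\begin{align*}
k_2^2\partial_1^2P+k_1^2\partial_2^2P&=6R|k|^2+2|k|^4+20k_1^2k_2^2,\\
k_2^2(\partial_1P)^2+k_1^2(\partial_2P)^2&=4k_1^2k_2^2\big(6P-(\alpha-\beta)^2\big)\le24k_1^2k_2^2P.
\end{align*}
Now $\partial_i^2w=-\frac18P^{-9/8}\big(\partial_i^2P-\frac98(\partial_iP)^2/P\big)$ and $4k_1^2k_2^2\le|k|^4$, so that
\[
k_2^2\partial_1^2w+k_1^2\partial_2^2w\le-\frac{6R|k|^2+2|k|^4-7k_1^2k_2^2}{8P^{9/8}}\le-\frac{6R|k|^2+\frac14|k|^4}{8P^{9/8}}.
\]
We fix $R\ge1$ with $6R\ge8A_*$. Then \eqref{taylor} gives $Gw\le-\frac{|k|^4}{64P}\,w$, and $|k|^4/P$ is bounded away from zero for $|k|^2\ge\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
By \eqref{sym}, we have $w_j(k)=a_j(k)(w(k)-w(k+j))$ and
\[
w_{j,-j}(k)=a_j(k)\big(w_j(k-j)-w_j(k)\big)=a_j(k)^2\big(w(k+j)-2w(k)+w(k-j)\big).
\]
In other words, $\sum_jw_{j,-j}=Gw$. We differentiate the three parts of \eqref{Phi} by means of Lemma \ref{Lev}. By Lemma \ref{Lsym}, the finitely many functions $w_j$, $w_{j,l}$ and $D_{j+l,n}w_{j,l}$ with $j,l,n\in J$ belong to $\cS$, and they do not depend on $\nu$ or $\kappa$. Writing $E=[w]_0$ and $F=[|k|^2w]_0$, we find
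\begin{align*}
\ddt[w]_0&=\sum_j[w_j]_j-4\kappa F,\\
\ddt\,\eps\sum_j[w_j]_j&=-\sum_j[w_j]_j+\eps[Gw]_0+\eps\sum_{j+l\ne0}[w_{j,l}]_{j+l}+O(\eps\kappa F),\\
\ddt\,\eps^2\sum_{j+l\ne0}\frac{[w_{j,l}]_{j+l}}{|j+l|^2}&=-\eps\sum_{j+l\ne0}[w_{j,l}]_{j+l}+O(\eps^2E)+O(\eps^2\kappa F),
\end{align*}
with absolute implied constants. The sums on the right cancel when we add the three lines. Lemma \ref{Lw} gives $[Gw]_0\le-cE$. Hence, for $\eps\le1$ and an absolute constant $A$,
\[
\ddt\Phi\le-\eps(c-A\eps)E-\kappa(4-A\eps)F,\qquad|\Phi-E|\le A\eps E,
\]
where the second bound is again Lemma \ref{Lsym}. We choose $\nu_0>1$ so large that $A\eps\le c/2$ for all $\nu\ge\nu_0$. Then $\frac12E\le\Phi\le\frac32E$ and $\ddt\Phi\le-\frac13c\eps\Phi$. It follows that $E(t)\le3e^{-ct/(6\nu)}E(0)$, which proves the theorem. \qed

\section{Mixing and enhanced dissipation}\label{S4}

We need only the basic energy estimates for \eqref{AD}, which hold for every path of $Y$. The symmetric part of $\nabla v_c$ is $\cos x_1\cos x_2\operatorname{diag}(1,-1)$, and its norm is at most one. Therefore, for $s\le t$,
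\begin{equation}\label{energy}
\|\theta(t)\|^2+2\kappa\int_s^t\|\nabla\theta\|^2\dd r=\|\theta(s)\|^2,\qquad\|\nabla\theta(t)\|\le e^{t-s}\|\nabla\theta(s)\|.
\end{equation}
Together they give $\|\nabla\theta(s+1)\|^2\le e^2\int_s^{s+1}\|\nabla\theta\|^2\dd r\le\frac4\kappa\|\theta(s)\|^2$. The adjoint of $S^\kappa_{s,t}$ is the solution operator for the velocity $-v$ run backwards in time, so it obeys the same estimates. By duality,
\begin{equation}\label{dual}
\|S^\kappa_{s,t}\|_{\dot H^{-1}\to\dot H^{-1}}\le e^{t-s},\qquad\|S^\kappa_{s,s+1}\|_{\dot H^{-1}\to L^2}\le\frac2{\sqrt\kappa}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{Pmix}]
We first compare two diffusivities. Let $\theta_0$ and $h$ be smooth with unit $\dot H^1$ norm, and put $\theta(s)=S^\kappa_s\theta_0$ and $\zeta(s)=(S^{\kappa'}_{s,t})^*h$. The advection terms cancel in the derivative of $\la\theta,\zeta\ra$, which leaves
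\begin{equation}\label{compare}
\big\la(S^\kappa_t-S^{\kappa'}_t)\theta_0,h\big\ra=(\kappa'-\kappa)\int_0^t\la\nabla\theta,\nabla\zeta\ra\dd s.
\end{equation}
The modulus of the integral is at most $(\kappa\kappa')^{-1/2}$ by the first part of \eqref{energy}, and at most $te^t\le e^{2t}$ by the second. So $N_t$ is Lipschitz on $[0,1]$, with $|\partial_\kappa N_t|\le\min\{e^{2t},1/\kappa\}$ almost everywhere. For $M_t=\max_{\kappa\in[0,1]}N_t(\kappa)\le1$, this gives
\[
M_t^3\le N_t(0)^2+3\int_0^1N_t(\kappa)^2\min\{e^{2t},1/\kappa\}\dd\kappa.
\]
The minimum integrates to $1+2t$, and thus $\EX M_t^3\le A(4+6t)e^{-\gamma t}$. By \eqref{dual}, we have $M_t\le eM_n$ for $t\in[n,n+1]$. Since $M_n^q\le M_n^3$ and $q\sigma<\gamma$,
\[
\EX[K^q]\le e^{q(1+\sigma)}\sum_{n=0}^\infty e^{q\sigma n}\,\EX M_n^3<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pdiss}]
For $t\le1$ the claimed bound exceeds one, so let $t\ge1$. Given $\ell>0$, we split $\theta_0=\theta_<+\theta_>$ at the eigenvalue $\ell^2$ of $-\Delta$. Then $\|\theta_<\|_{\dot H^1}\le\ell\|\theta_0\|$ and $\|\theta_>\|_{\dot H^{-1}}\le\|\theta_0\|/\ell$. We use the smoothing estimate in \eqref{dual} on $[t-1,t]$ for the first part and on $[0,1]$ for the second:
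\[
\|S^\kappa_t\theta_0\|\le\|S^\kappa_{t-1,t}S^\kappa_{t-1}\theta_<\|+\|S^\kappa_1\theta_>\|\le\frac2{\sqrt\kappa}\Big(Ke^{-2\lambda(t-1)}\ell+\frac1\ell\Big)\|\theta_0\|.
\]
The choice $\ell=K^{-1/2}e^{\lambda(t-1)}$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T0} and \ref{Tk}]
We may assume that $q\ge3$. Let $\gamma$ be as in \eqref{H}, put $\lambda=\gamma/(4q)$, and let $K\ge N_0(0)=1$ be given by Proposition \ref{Pmix} with $\sigma=2\lambda$. Then $C=4e^\lambda K$ has a finite $q$-th moment, and \eqref{mix} holds for all $\kappa\in[0,1]$. Proposition \ref{Pdiss} yields \eqref{diss1}. Finally, we set
\[
\mu_*=\frac\lambda{1+\log(C/\sqrt\kappa)}\le\lambda,\qquad\mu(\kappa)=\max\{\mu_*,\kappa\}.
\]
If $\mu(\kappa)=\kappa$, then \eqref{diss2} follows from \eqref{energy} and Poincar\'e's inequality. Otherwise it follows from \eqref{diss1}, because
\[
\frac C{\sqrt\kappa}e^{-\lambda t}=e^{-\mu_*t}\,e^{-(\lambda-\mu_*)(t-1/\mu_*)}\le e^{-\mu_*t}\qquad\text{for }t\ge1/\mu_*.
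\]
The exponential moments are finite since $\mu(\kappa)\ge\kappa$. The limit \eqref{limit} holds since $C$ does not depend on $\kappa$.
\end{proof}

\appendix

\section{Moments of the random constant}\label{A}

Here we justify Remark \ref{R1}(i). With exponentially small probability, the center of a cell follows a given particle, and then a small blob around that particle is hardly stretched.

\begin{proposition}
For all $\nu,\lambda>0$, the random variable $K=\sup_{t\ge0}e^{\lambda t}N_t(0)$ satisfies $\EX[K^q]=\infty$ for all sufficiently large $q$.
\end{proposition}

As $N_t$ is continuous in $\kappa$, the same is true of any constant for which \eqref{mix} holds for all $\kappa\in(0,1)$.

\begin{proof}
Fix $\delta\in(0,1)$ so small that $\eta=2\delta^2\le\lambda/6$. Let $X_s$ be the trajectory of $v$ that starts at $x_*=(\frac\pi2,\frac\pi2)$. The process $Z=X-Y$ solves $\mathrm dZ=v_c(Z)\dd s-\mathrm dY$. Let $\Omega_t$ be the event that $|Z_s-x_*|\le\delta$ for all $s\le t$.

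Since $|v_c|\le1$, Girsanov's theorem provides a probability measure $\mathbb Q$, with $\EX[(\mathrm d\mathbb Q/\mathrm d\Prob)^2]\le e^{t/(2\nu)}$, under which $Z$ is a Brownian motion of diffusivity $\nu$ up to time $t$. The probability that a Brownian motion stays in a disc decays only exponentially. By the Cauchy--Schwarz inequality,
\[
\Prob(\Omega_t)\ge e^{-t/(2\nu)}\mathbb Q(\Omega_t)^2\gtrsim e^{-bt}\qquad\text{for some }b=b(\nu,\delta).
\]

We have $|\cos x_1\cos x_2|\le\frac12|x-x_*|^2$. So on $\Omega_t$, the symmetric part of $\nabla v(s)$ has norm at most $\eta$ in the disc $B_\delta(X_s)$, for all $s\le t$. By Gronwall's lemma, trajectories that start in $B_r(x_*)$, where $r=\delta e^{-\eta t}$, stay in these discs. Let $\theta_0(x)=\psi((x-x_*)/r)$ for a fixed nonzero $\psi\in C_c^\infty(B_1(0))$ with mean zero. Then $\|\theta(t)\|=\|\theta_0\|\sim r$ and $\|\nabla\theta_0\|\sim1$. Since $\theta(s)$ is supported in $B_\delta(X_s)$, we also have $\|\nabla\theta(t)\|\le e^{\eta t}\|\nabla\theta_0\|$. Hence, on $\Omega_t$,
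\[
N_t(0)\ge\frac{\|\theta(t)\|_{\dot H^{-1}}}{\|\nabla\theta_0\|}\ge\frac{\|\theta(t)\|^2}{\|\nabla\theta(t)\|\|\nabla\theta_0\|}\gtrsim e^{-3\eta t}\ge e^{-\lambda t/2}.
\]
Thus $\EX[K^q]\gtrsim e^{(q\lambda/2-b)t}$ for every $t$, and the claim follows for $q>2b/\lambda$.
\end{proof}

\section{Slowly moving cells}\label{B}

Section \ref{S4} uses the size of $\nu$ only through the decay of $\EX N_t(\kappa)^2$. The next proposition therefore extends Theorems \ref{T0} and \ref{Tk} to all $\nu>0$. Its first step adapts a standard argument for reversible Markov chains \cite{RR}. Its second step is in the spirit of Haraux's comparison between damped and undamped systems \cite{Haraux}.

\begin{proposition}
There are absolute constants $A,c_1>0$ such that $\EX N_t(\kappa)^2\le Ae^{-c_1\nu t}$ for all $\nu\in(0,\nu_0]$, $\kappa\ge0$ and $t\ge0$.
\end{proposition}

\begin{proof}
Let $U_t\theta_0=\theta(t,\cdot+Y_t)$. For Hilbert--Schmidt operators $\rho$ on the mean-zero subspace of $L^2$, we define $\cP_t\rho=\EX[U_t\rho U_t^*]$. Norms and inner products of such operators are the Hilbert--Schmidt ones. Since $Y$ has independent and stationary increments, $\cP_t$ is a contraction semigroup. Its adjoint is $\cP_t^*\rho=\EX[U_t^*\rho U_t]$.

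Call $\rho$ finite if it has finitely many nonzero entries in the basis $(\chi_k)$. In that case the kernel $f(t,x,x')$ of $\cP_t\rho$ is smooth, and \eqref{two} says that
\begin{equation}\label{pde}
\partial_tf+v_c(x)\cdot\nabla_xf+v_c(x')\cdot\nabla_{x'}f=\nu\nabla_+\cdot\nabla_+f+\kappa(\Delta_x+\Delta_{x'})f,
\end{equation}
where $\nabla_+=\nabla_x+\nabla_{x'}$. The adjoint equation has $-v_c$ in place of $v_c$. The translation $\tau$ by $(\pi,0)$ turns $v_c$ into $-v_c$, and so $\cP_t^*\rho=\tau\cP_t(\tau\rho\tau)\tau$.

\emph{Step 1: The case $\nu=\nu_0$.} Put $W=(-\Delta)^{-1/4}$. By Theorem \ref{T1}, there is an absolute time $T$ such that $\EX[U_T^*WU_T]\le\frac12W$. Hence $0\le\rho\le W$ implies $0\le\cP_T^*\rho\le\frac12W$. The same holds for $\cP_T$, because $\tau$ commutes with $W$. For finite $\rho$ with $0\le\rho\le W$, iteration gives
\[
\big\la(\cP_T^*\cP_T)^n\rho,\rho\big\ra\le4^{-n}\operatorname{tr}(W\rho)\qquad\text{for all }n.
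\]
So $\rho$ lies in the spectral subspace of the nonnegative operator $\cP_T^*\cP_T$ for the interval $[0,\frac14]$. Such $\rho$ span a dense subspace, and therefore $\|\cP_T\|\le\frac12$.

\emph{Step 2: Changing $\nu$.} We now indicate $\nu$ by a superscript. Let $\rho$ and $\rho'$ be finite and of norm one, and put $b=\|\cP^\nu_T\rho\|$. Let $f(s)$ and $h(s)$ be the kernels of $\cP^\nu_s\rho$ and $(\cP^{\nu_0}_{T-s})^*\rho'$. As in \eqref{compare},
\[
\big\la(\cP^\nu_T-\cP^{\nu_0}_T)\rho,\rho'\big\ra=(\nu_0-\nu)\int_0^T\la\nabla_+f,\nabla_+h\ra\dd s.
\]
The energy identity for \eqref{pde} gives $2\nu\int_0^T\|\nabla_+f\|^2\dd s\le1-b^2$ and $2\nu_0\int_0^T\|\nabla_+h\|^2\dd s\le1$. Taking the supremum over $\rho'$ and using Step 1, we get
\[
b\le\frac12+\frac12\sqrt{\frac{\nu_0}\nu(1-b^2)}.
\]
Thus either $b\le\frac34$ or $1-b^2\ge\nu/(4\nu_0)$. In both cases $b^2\le1-\nu/(4\nu_0)$, and the semigroup property gives $\|\cP^\nu_t\|\le Ae^{-c_1\nu t}$.

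\emph{Step 3: Conclusion.} In two dimensions, $V=(-\Delta)^{-1}$ is a Hilbert--Schmidt operator. Sobolev norms are invariant under translations, so
\[
\EX N_t(\kappa)^2\le\EX\big\|V^{1/2}U_tV^{1/2}\big\|^2=\la\cP^\nu_tV,V\ra\le Ae^{-c_1\nu t}.\qedhere
\]
\end{proof}

\end{document}
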